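\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rind}{r_{\mathrm{ind}}}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\err}{err}

\title{Nearly linear induced Ramsey numbers for sparse bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all fixed $\Delta$ and $q$, almost every $\Delta$-regular bipartite graph on $n$ vertices has $q$-colour induced Ramsey number $n^{1+o(1)}$. The best published bound is $n^{O(\Delta)}$, and a host chosen independently of the graph needs $n^{\Delta/2-o(1)}$ vertices. The result holds, in density form, for all bounded degree bipartite graphs whose small subgraphs have average degree close to $2$. For an arbitrary bipartite graph with bounded degrees on one side, we obtain the same bound for a copy that misses an arbitrarily small fixed proportion of the vertices.
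\end{abstract}

\maketitle

\section{Background}

A guiding principle of graph Ramsey theory is that a sparse graph should be unavoidable in a host that is hardly larger than the graph itself. The model result is due to Chv\'atal, R\"odl, Szemer\'edi and Trotter \cite{CRST}.

\begin{theorem}[\cite{CRST}]
For every $\Delta$ there is $C$ such that every $2$-colouring of the edges of $K_{Cn}$ contains a monochromatic copy of every $n$-vertex graph of maximum degree at most $\Delta$.
\end{theorem}

It is far less clear whether the principle survives when the copy has to be induced. The \emph{induced Ramsey number} $\rind(H;q)$ is the least order of a graph $G$ such that every $q$-colouring of $E(G)$ contains a monochromatic copy of $H$ that is induced in $G$. We write $\rind(H)$ when $q=2$. For general graphs, the exponential bound conjectured by Erd\H{o}s was recently proved by Arag\~ao, Campos, Dahia, Filipe and Marciano \cite{ACDFM}; see also Nenadov \cite{Nen}.

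For $n$-vertex graphs of maximum degree $\Delta$, a polynomial bound was first proved by {\L}uczak and R\"odl \cite{LR}. Fox and Sudakov \cite{FS} reduced the exponent to $O(\Delta\log\Delta)$ and asked whether it has to grow with $\Delta$ at all (see also \cite[Problem 3.6]{CFSsurvey}). The best published bound is $O_\Delta(n^{2\Delta+8})$, by Conlon, Fox and Zhao \cite{CFZ}. No superlinear lower bound is known, and Gir\~ao and Hurley \cite{GH} single out the possibility of a linear upper bound as a central problem. Linear bounds are known for paths and cycles (Haxell, Kohayakawa and {\L}uczak \cite{HKL}), for bounded degree trees \cite{GH}, and for graphs of bounded degree and bounded treewidth (Hunter and Sudakov \cite{HS}).

These graphs have very small separators and are far from typical. For typical graphs there is a counting obstacle. The hosts of \cite{FS,CFZ} are pseudorandom graphs, chosen without looking at $H$. A graph on $N$ vertices contains at most $N^n$ labelled $n$-vertex graphs as induced subgraphs, while there are $n^{(\Delta/2-o(1))n}$ labelled $\Delta$-regular bipartite graphs. So a host that serves a positive proportion of them has
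\begin{equation}\label{eq:barrier}
N\geq n^{\Delta/2-o(1)}.
\end{equation}
To do better one must build $H$ into the host, and do so in a way that no colouring can exploit.

We show that for bipartite graphs this can be done at almost no cost. Given graphs $J\subset G$, a \emph{$G$-induced copy of $H$ in $J$} is an induced subgraph of $G$, isomorphic to $H$, all of whose edges lie in $J$.

\begin{theorem}\label{thm:main}
For all $\Delta\in\mathbb{N}$ and $\eps,\sigma,\rho\in(0,1)$, the following holds for all large $n$. Let $H$ be a bipartite graph on $n$ vertices with maximum degree at most $\Delta$, in which every subgraph on at most $\sigma n$ vertices has average degree at most $2+\eps/500$. Then there is a graph $G$ on at most $n^{1+\eps}$ vertices such that every $J\subset G$ with $e(J)\geq\rho\, e(G)$ contains a $G$-induced copy of $H$.
\end{theorem}

Taking $\rho=1/q$ gives $\rind(H;q)\leq n^{1+\eps}$. The absence of small dense spots is the kind of condition that Gir\~ao and Hurley impose on their host; here it is imposed on the target. Theorem \ref{thm:main} does not settle the linear problem: it loses a factor $n^\eps$, and we do not know how to remove either the bipartiteness or the sparsity assumption. It does determine the exponent for almost all regular bipartite graphs. We describe this application first, and then the two theorems from which Theorem \ref{thm:main} follows.

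\subsection{Random Regular Graphs}

Random regular graphs are expanders, have linear treewidth, and are exactly the graphs that \eqref{eq:barrier} is about. They are therefore natural candidates for a polynomial lower bound. However, their small subgraphs are very close to being forests, and Theorem \ref{thm:main} applies.

\begin{theorem}\label{thm:random}
Fix $\Delta\geq3$ and $q\geq2$, and let $H$ be a uniformly random $\Delta$-regular bipartite graph with $n/2$ vertices on each side. Then with high probability
\[
\rind(H;q)=n^{1+o(1)}.
\]
\end{theorem}

The exponent is of course best possible. By \eqref{eq:barrier}, no host chosen before $H$ can achieve it.

\subsection{Arbitrary Bipartite Graphs}

Our main technical result needs no sparsity assumption, and only needs the degrees to be bounded on one side. In exchange, a small proportion of that side is lost.

\begin{theorem}\label{thm:almost}
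For all $\Delta\in\mathbb{N}$ and $\eps,\delta,\rho\in(0,1)$, the following holds for all large $n$. Let $F$ be a bipartite graph on at most $n$ vertices with parts $U$ and $W$, in which every vertex of $U$ has degree at most $\Delta$. Then there is a graph $G$ on at most $n^{1+\eps}$ vertices such that every $J\subset G$ with $e(J)\geq\rho\,e(G)$ contains a $G$-induced copy of $F-S$, for some $S\subset U$ with $|S|\leq\delta|U|$.
\end{theorem}

Hosts assembled from many copies of the target go back to Brown and R\"odl \cite{BR} and to Kohayakawa, Pr\"omel and R\"odl \cite{KPR}. They place blow-ups of the target along the lines of a finite geometry, so that different blow-ups share no edges. In our host the copies must overlap heavily, and we arrange this using the nearly complete Ruzsa--Szemer\'edi graphs of Alon, Moitra and Sudakov \cite{AMS}. A link between Ruzsa--Szemer\'edi graphs and the induced Ramsey problem for a star versus a matching was found earlier by Conlon, Fox and Sudakov \cite{CFSshort}.

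\subsection{Fault-Tolerant Hosts}

Alon and Chung \cite{AC} constructed linear size networks that still contain a long path after a constant proportion of their vertices fail. We need a statement of this kind for expanders, which by the counting argument above again requires a host tailored to the target.

\begin{theorem}\label{thm:tolerant}
For all integers $\Delta\geq2$ and $h\geq1$ and every $\sigma\in(0,1)$, there is $\delta>0$ such that the following holds for all large $n$. Let $H$ be a bipartite graph on $n$ vertices with maximum degree at most $\Delta$, in which every set of $s\leq\sigma n$ vertices spans at most $(1+\frac1{300h})s$ edges. Then there is a bipartite graph $F$ with parts $U$ and $W$ and at most $n^{1+1/h+o(1)}$ vertices, in which every vertex of $U$ has degree at most $\Delta$, such that $F-S$ contains an induced copy of $H$ for every $S\subset U$ with $|S|\leq\delta|U|$.
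\end{theorem}

\subsection*{Notation}
We write $[n]=\{1,\dots,n\}$. Averages and inner products over finite sets use the uniform probability measure unless we say otherwise. Implicit constants may depend on all parameters other than $n$.

\section{Proof Overview}

We first explain the three ideas informally.

\subsection*{Storing the Graph}
Let $F$ be as in Theorem \ref{thm:almost}. The host is a dense bipartite graph with parts $X$ and $Y$. Each $x\in X$ is assigned a role $u\in U$ and stores the names of the neighbours of $u$. The vertices of $Y$ have no roles, only labels. We take a nearly complete bipartite graph $Z$ between names and labels that decomposes into large induced matchings, and we delete the pair $xy$ if the relevant name stored at $x$ is not joined in $Z$ to the label of $y$. Each large induced matching of $Z$ then tells us where to put the vertices of $W$ so that an induced copy of $F$ appears. Very few pairs are deleted, and the copies of $F$ are spread over a positive proportion of all pairs.

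\subsection*{Hiding the Roles}
This host is not Ramsey, since one can colour each edge $xy$ according to the role of $x$. But the construction deletes so few pairs that we can carry it out $R$ times on the same vertex set, with unrelated roles and labels, and still be left with a dense graph. Here $R$ is a large constant. The key step, Lemma \ref{lem:boxes}, says that a subgraph $J$ cannot be adapted to all $R$ systems at once. For some system, most of the small boxes in which we look for edges resemble $J$ as a whole. In that system we can embed almost all of $F$.

\subsection*{Repairing the Faults}
We have no control over which vertices are lost. So we apply Theorem \ref{thm:almost} to a larger graph $F$ that tolerates faults. It contains a thickened copy of $H$ together with a routing network of diameter $h$ and degree about $n^{1/h}$. Far from the faults we use the thickened copy. Near the faults $H$ is almost a forest. There we cut it into bounded clusters, move each damaged cluster to a healthy place, and stretch the connections between clusters along routes of the network.

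\subsection{Formal Machinery}

We start from the following result, which is the geometric construction in \cite[Section 2.1]{AMS}.

\begin{theorem}[Alon--Moitra--Sudakov]\label{thm:AMS}
For every $\beta>0$ there are an integer $C$ and $c>0$ such that, for every large even $s$, there is a graph on $N=C^s$ vertices with at most $N^{2-c}$ non-edges whose edge set can be partitioned into at most $N^{1+\beta}$ induced matchings.
\end{theorem}

We need a matching that covers each of $n$ names once and is spread evenly over the graph.

\begin{lemma}\label{lem:matching}
Let $\gamma,\nu\in(0,1/2]$ and let $n$ be large. There are an integer $L\leq n^\gamma$, a set $\Lambda$ with $n\leq|\Lambda|\leq n^{1+\gamma}$, a bipartite graph $Z$ between $[n]\times[L]$ and $\Lambda$, and a random sequence $(i_w,\lambda_w)_{w\in[n]}$ of elements of $[L]\times\Lambda$, with the following properties.
\begin{enumerate}[label=\textup{(Z\arabic*)}]
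\item\label{Z1} Every vertex of $[n]\times[L]$ has at most $\nu|\Lambda|$ non-neighbours in $\Lambda$.
\item\label{Z2} In every outcome, $(w,i_w)$ is adjacent to $\lambda_{w'}$ if and only if $w=w'$.
\item\label{Z3} For all $w,i,\lambda$ we have $\Prob[(i_w,\lambda_w)=(i,\lambda)]\leq 6/(L|\Lambda|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:AMS} with $\beta=\gamma/10$, choosing $N$ so that $n^{1+\gamma/2}\leq N\leq n^{1+\gamma}$. Pass to the bipartite double cover and call its right side $\Lambda$. Orient the edges of an induced matching arbitrarily. Its tails on the left and its heads on the right span an induced matching of the double cover, and the same holds with heads and tails exchanged. So the double cover splits into at most $2N^{1+\beta}$ induced matchings.

Only $o(N^2)$ pairs are missing, so all but $o(N)$ left vertices have at most $\nu N$ non-neighbours. Put $L=\lfloor N/(2n)\rfloor$, keep $nL$ such left vertices, and let $Z$ be the resulting graph. Restrict the matchings to $Z$, and call a matching \emph{large} if it still has at least $N^{1-2\beta}$ edges. We have $e(Z)\geq nLN/2$, and the other matchings have at most $2N^{2-\beta}$ edges in total. Hence the total number $m$ of edges in large matchings is at least $nLN/3$.

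Identify the left side with $[n]\times[L]$ by a random bijection. For a large matching $M$ and $w\in[n]$, the number of edges of $M$ that meet $\{w\}\times[L]$ is hypergeometric with mean $|M|/n\geq n^{\gamma/5}$. By Chernoff's inequality and a union bound, we can fix a bijection for which all these numbers are at least $|M|/(2n)$.

Now choose a large matching $M$ with probability $|M|/m$. For each $w$ choose uniformly an edge of $M$ that meets $\{w\}\times[L]$, and call its ends $(w,i_w)$ and $\lambda_w$. Since $M$ is induced, \ref{Z2} holds. Each edge lies in just one matching $M$, so it is chosen with probability at most $(|M|/m)(2n/|M|)\leq6/(LN)$.
\end{proof}

Next we set up the $R$ systems of roles and labels. The roles will be random.

\begin{definition}
Let $X$ and $\Xi$ be finite sets. Maps $\xi_1,\dots,\xi_R\colon X\to\Xi$ are \emph{unrelated} if every fibre $\xi_j^{-1}(\xi)$, for $\xi\in\Xi$, has size at least $|X|/(2|\Xi|)$, and if for all functions $g_1,\dots,g_R\colon\Xi\to[-1,1]$ we have
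\begin{equation}\label{eq:unrelated}
\Big|\E_{x\in X}\prod_{j=1}^R g_j(\xi_j(x))-\prod_{j=1}^R\E_{\xi\in\Xi}\,g_j(\xi)\Big|\leq\frac1R.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:unrelated}
Fix $R$ and let $n$ be large. If $1\leq|\Xi|\leq n^2$ and $|X|=|\Xi|\lceil\log^2n\rceil$, then there are unrelated maps $\xi_1,\dots,\xi_R\colon X\to\Xi$.
\end{lemma}

\begin{proof}
Choose all the values $\xi_j(x)$ independently and uniformly. By Chernoff's inequality, the condition on the fibres fails with probability at most $Rn^2e^{-\log^2n/8}=o(1)$. The difference in \eqref{eq:unrelated} is affine in each value $g_j(\xi)$, so it suffices to consider functions with values $\pm1$. By Hoeffding's inequality, \eqref{eq:unrelated} fails for some such functions with probability at most $2^{R|\Xi|}\cdot2e^{-|X|/(2R^2)}=o(1)$.
\end{proof}

Fix unrelated maps $\xi_1,\dots,\xi_R$. For $D\colon X\to[-1,1]$ and a non-empty set $I\subset[R]$, let
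\[
\cor_I(D)=\max\Big|\E_{x\in X}D(x)\prod_{j\in I}g_j(\xi_j(x))\Big|,
\]
where the maximum is over functions $g_j\colon\Xi\to[-1,1]$. A function of small mean can have large correlation with only a few of these families.

\begin{lemma}\label{lem:cor}
If $s$ divides $R$ and $I$ is a uniformly random $s$-subset of $[R]$, then
\[
\E_I\cor_I(D)\leq|\E D|+\sqrt{7s/R}.
\]
\end{lemma}

\begin{proof}
It suffices to bound the average over the parts of an arbitrary partition of $[R]$ into $s$-sets $I_1,\dots,I_m$, where $m=R/s$. For each $i$ choose a product $h_i=\prod_{j\in I_i}g_j\circ\xi_j$ with $\E Dh_i=\cor_{I_i}(D)$, and put $\mu_i=\prod_{j\in I_i}\E g_j$. Apply \eqref{eq:unrelated} with the unused functions equal to $1$. This gives $|\E h_i-\mu_i|\leq1/R$, and $|\E h_ih_{i'}-\mu_i\mu_{i'}|\leq1/R$ for $i\neq i'$. So $\E(h_i-\mu_i)(h_{i'}-\mu_{i'})\leq3/R$ for $i\ne i'$. The function $h=\frac1m\sum_i(h_i-\mu_i)$ therefore satisfies $\E h^2\leq4/m+3/R\leq7s/R$. Finally, $\frac1m\sum_i\E Dh_i\leq|\E D|+|\E Dh|$, and we finish by Cauchy--Schwarz.
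\end{proof}

The labels will be algebraic. Let $d\geq2$ divide $R$, let $p>R$ be prime, and let $Y=\F_p^d$. For $j\in[R]$, let $\mathcal{L}_j$ be the partition of $Y$ into the $p^{d-1}$ lines with direction $v_j=(1,j,\dots,j^{d-1})$. Any $d$ of the vectors $v_j$ form a basis.

\begin{definition}
A \emph{$j$-box} is a set $B=X_0\times Y_0$, where $X_0$ is a fibre of $\xi_j$ and $Y_0\in\mathcal{L}_j$. A \emph{random $j$-box} is the one that contains a uniformly random point of $X\times Y$. For a function $f$ on $X\times Y$, put
\[
\|f\|_B=\max\big|\E_{(x,y)\in B}f(x,y)a(x)b(y)\big|,
\]
where the maximum is over functions $a,b$ with values in $[-1,1]$. We write $\|f\|$ for the same quantity with $X\times Y$ in place of $B$.
\end{definition}

The boxes are tiny, and $f$ may be chosen after them. For a single $j$, a function with $\|f\|=o(1)$ can even be constant and equal to $\pm1$ on each $j$-box. The next lemma shows that nothing similar is possible for many $j$ at once.

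\begin{lemma}\label{lem:boxes}
Let $j\in[R]$ be uniformly random and let $B=X_0\times Y_0$ be a random $j$-box.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For every $f\colon X\times Y\to[-1,1]$,
\[
\big(\E\|f\|_B\big)^{2d}\leq\|f\|+\sqrt{7d/R}+d^2/R.
\]
\item For all $P\subset X$ and $P'\subset Y$,
\[
\E\left|\frac{|P\cap X_0|}{|X_0|}-\frac{|P|}{|X|}\right|\leq\sqrt{7/R}
\qquad\text{and}\qquad
\E\left|\frac{|P'\cap Y_0|}{|Y_0|}-\frac{|P'|}{|Y|}\right|\leq\sqrt{d/R}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $j$-box choose a function $b$ with values $\pm1$ that attains the maximum in $\|f\|_B$. These choices combine into a function $b_j\colon\Xi\times Y\to\{-1,1\}$. Define an operator on $L^2(X\times Y)$ by
\[
(\Pi_j\phi)(x,y)=b_j(\xi_j(x),y)\;\E_{z\in\F_p}\,b_j(\xi_j(x),y+zv_j)\,\phi(x,y+zv_j).
\]
This is a conditional expectation conjugated by a sign function, so it is an orthogonal projection. Moreover, $\E|\Pi_jf|$ is the expected value of $\|f\|_B$ for a random $j$-box $B$. Put $\theta=\E\|f\|_B$ and $T=\frac1R\sum_j\Pi_j$. Then
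\[
\langle f,Tf\rangle=\E_j\|\Pi_jf\|_2^2\geq\theta^2.
\]
Since $T$ is positive semidefinite and $\|f\|_2\leq1$, H\"older's inequality in an eigenbasis of $T$ gives $\langle f,T^df\rangle\geq\theta^{2d}$.

On the other hand, $\langle f,T^df\rangle$ is the average of $\langle f,\Pi_{j_1}\cdots\Pi_{j_d}f\rangle$ over all sequences in $[R]^d$. Sequences with a repeated index contribute at most $d^2/R$. Suppose that $j_1,\dots,j_d$ are distinct, and let $I$ be the set that they form. Let $y_0\in Y$ and $z_1,\dots,z_d\in\F_p$ be uniform and independent, and put $y_i=y_{i-1}+z_iv_{j_i}$. Then
\[
\langle f,\Pi_{j_1}\cdots\Pi_{j_d}f\rangle
=\E_{y_0,\dots,y_d}\;\E_x\,f(x,y_0)f(x,y_d)\prod_{i=1}^d b_{j_i}(\xi_{j_i}(x),y_{i-1})\,b_{j_i}(\xi_{j_i}(x),y_i).
\]
For fixed $y_0,\dots,y_d$, the $i$th factor of the product is a function of $\xi_{j_i}(x)$. So the inner average is at most $\cor_I(D_{y_0,y_d})$, where $D_{y,y'}(x)=f(x,y)f(x,y')$. The vectors $v_{j_i}$ form a basis, so $(y_0,y_d)$ is uniform on $Y^2$. In particular its distribution does not depend on $I$. Averaging over $I$ and using Lemma \ref{lem:cor}, we get
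\[
\theta^{2d}\leq d^2/R+\E_{y,y'}\big|\E_xf(x,y)f(x,y')\big|+\sqrt{7d/R}.
\]
The middle term is at most $\|f\|$: for fixed $y'$, take $a(x)=f(x,y')$ and let $b(y)$ be the sign of the inner average.

(b) The first bound is Lemma \ref{lem:cor} with $s=1$ and $D=\one_P-|P|/|X|$. For the second, let $D=\one_{P'}-|P'|/|Y|$. Averaging $D$ along the lines of $\mathcal{L}_j$ keeps exactly the Fourier coefficients at those $\omega\in\F_p^d$ with $\omega\cdot v_j=0$. A non-zero $\omega$ satisfies this for at most $d-1$ values of $j$, and $D$ has mean zero. By Parseval's identity, the expected square of the quantity in question is at most $(d-1)/R$.
\end{proof}

We shall use two standard tools. The first is the weak regularity lemma of Frieze and Kannan \cite{FK}, and the second is a form of the Lov\'asz Local Lemma \cite[Chapter 19]{MR}.

\begin{theorem}\label{thm:FK}
For every $\eta>0$ there is $m$ with the following property. For all finite sets $X,Y$ and every $J\subset X\times Y$, there are partitions of $X$ and of $Y$ into at most $m$ cells each, and a function $g\colon X\times Y\to[0,1]$ that is constant on products of cells, such that $\|\one_J-g\|\leq\eta$.
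\end{theorem}

\begin{theorem}\label{thm:LLL}
Consider finitely many events, each determined by some of a family of independent variables. Suppose that each event has probability at most $1/8$, and that the probabilities of the events sharing a variable with it sum to at most $1/4$. Then with positive probability none of the events occurs.
\end{theorem}

The last lemma is the only place where sparsity is used. Given a colouring of the vertices of a graph, link two vertices if they have the same colour and are at distance at most $s$. We call the connected components of this relation \emph{$s$-clusters}. The conclusion below is a finite form of having asymptotic dimension at most one, in the sense of Gromov \cite{Gro}. The reduction to long paths that begins the proof is standard.

\begin{lemma}\label{lem:clusters}
Let $s\geq1$, and let $\Gamma$ be a graph in which every non-empty subgraph has fewer than $1+\frac1{24(s+1)}$ edges per vertex. Then $V(\Gamma)$ can be coloured red and blue so that any two vertices of an $s$-cluster are at distance at most $16(s+1)$.
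\end{lemma}

\begin{proof}
Put $M=4(s+1)$. Every non-empty subgraph has a vertex of degree at most $1$, or a component that is a cycle of length at most $2M$, or a path on $2M$ vertices all of degree $2$. Indeed, suppose that a subgraph with $v$ vertices and $e$ edges has none of these. It is then a subdivision of a multigraph with $v'$ vertices, $e'$ edges and minimum degree at least $3$, and $v\leq v'+(2M-1)e'\leq2Me'$. So $e-v=e'-v'\geq e'/3\geq v/(6M)$, a contradiction.

It follows that $\Gamma$ can be built from the empty graph by three operations. We describe them, and at the same time give each new vertex a \emph{height} in $\mathbb{Z}_M$ and possibly a \emph{parent}.
\begin{enumerate}
\item Add a new component that is a single vertex or a \emph{short cycle}, meaning one of length at most $2M$. The new vertices have height $0$ and no parent.
\item Add a pendant vertex. Its parent is its neighbour, and its height exceeds that of its parent by $1$.
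\item Add an \emph{ear} with $2M$ new vertices between two old vertices, which may coincide. Split it into two halves with $M$ new vertices each, joined by the \emph{middle edge}. The parent of a new vertex is its neighbour towards the old end of its half, and its height exceeds that of its parent by $1$ or $2$. The total increase along a half can be any of $M,\dots,2M$, so we can give the two ends of the middle edge the same height.
\end{enumerate}
Every edge joins a vertex to its parent, or is a middle edge, or lies on a short cycle added in (1). Adjacent heights differ by at most $2$.

Let $I$ be an interval of $M-2$ consecutive residues, and let $\Gamma_I$ be the subgraph induced by the vertices with height in $I$. A step of size at most $2$ cannot cross the complement of $I$, so a chain of parents within $\Gamma_I$ has at most $M-2$ vertices. Thus the parent edges split $\Gamma_I$ into rooted trees of depth less than $M-2$. A tree that contains an end of a middle edge has its root in the same half of that ear, and a vertex of a short cycle added in (1) is a root. So every component of $\Gamma_I$ consists of one tree, or of two trees joined by a middle edge, or of trees rooted on one short cycle. In each case its diameter is at most $4M$.

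Colour a vertex red if its height lies in $\{0,\dots,M/2-1\}$, and blue otherwise. Consider a path of length at most $s$ between two vertices of the same colour. All heights on it are within $s$ of the interval of that colour, and these heights form an interval $I$ of $M/2+2s=M-2$ residues. So each $s$-cluster lies in one component of such a graph $\Gamma_I$.
\end{proof}

\section{Embedding almost all of a bipartite graph}

\begin{proof}[Proof of Theorem \ref{thm:almost}]
We may assume that $U$ is non-empty. Put $k=\lceil\Delta^2/\delta\rceil$ and colour $W$ randomly with $k$ colours. A vertex of $U$ has two neighbours of the same colour with probability at most $\delta/2$. Fix a colouring with at most $\delta|U|/2$ such vertices, and discard them. Add one new vertex to each colour class, joined to those vertices of $U$ that have no neighbour in that class. The new vertices can simply be removed from any copy that we find.

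After replacing $\delta$ by $\delta/2$, we may therefore assume the following. The set $W$ is partitioned into classes $W_1,\dots,W_k$ of size at most $n$, and each $u\in U$ has exactly one neighbour $w_a(u)$ in each $W_a$. We identify each $W_a$ with a subset of $[n]$.

\medskip
\emph{Step 1: Constants.}
Put $d=\lceil4/\eps\rceil+1$, $\gamma=\eps/(4k)$, $c_0=\rho/4$ and $\delta_1=\delta/8$, and let
\[
t=\left\lceil\frac{2}{\delta_1(\rho/2)^k}\right\rceil,\qquad
\theta_1=\frac{\delta_1c_0^k}{2tk},\qquad
K_0=2k\,6^k4^d,\qquad
\theta_2=\frac{\delta\theta_1}{2kK_0}.
\]
Let $\eta=\frac12(\theta_2/2)^{2d}\leq\theta_1$, and let $m$ be given by Theorem \ref{thm:FK}. Choose a multiple $R$ of $d$ so large that
\begin{equation}\label{eq:R}
\sqrt{7d/R}+d^2/R\leq\eta\qquad\text{and}\qquad3m\sqrt{7d/R}\leq\theta_2/2.
\end{equation}
None of these constants depends on $n$ or on $F$.

\medskip
\emph{Step 2: The host.}
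Let $L$, $\Lambda$ and $Z$ be given by Lemma \ref{lem:matching} with $\nu=1/(2R)$. Put $\Xi=U\times[L]^k$, and take $X$ and unrelated maps $\xi_1,\dots,\xi_R\colon X\to\Xi$ from Lemma \ref{lem:unrelated}. Let $p$ be the least prime with $p^{d-1}\geq k|\Lambda|$, and let $Y=\F_p^d$. Then $p>R$, and $p^{d-1}\leq4^dk|\Lambda|$ by Bertrand's postulate. We have $|X|\leq n^{1+\eps/4}\lceil\log^2n\rceil$ and $|Y|=O(n^{(1+\eps/4)^2})$, so $|X|+|Y|\leq n^{1+\eps}$.

For each $j\in[R]$ choose distinct lines $Y_j(a,\lambda)\in\mathcal{L}_j$, indexed by $(a,\lambda)\in[k]\times\Lambda$. Let $G$ be obtained from the complete bipartite graph between $X$ and $Y$ by deleting the pair $xy$ whenever, for some $j$,
\begin{equation}\label{eq:rule}
\xi_j(x)=(u,i_1,\dots,i_k),\quad y\in Y_j(a,\lambda),\quad\text{and $(w_a(u),i_a)$ is not adjacent to $\lambda$ in $Z$}.
\end{equation}
By \ref{Z1}, each $x$ loses at most $k\nu|\Lambda|p\leq|Y|/(2R)$ pairs for each $j$. So $e(G)\geq|X||Y|/2$.

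Now let $J\subset G$ satisfy $e(J)\geq\rho\,e(G)$. We regard $J$ as a subset of $X\times Y$, of density at least $\rho/2$.

\medskip
\emph{Step 3: A set in which most tuples have many common neighbours.}
We use dependent random choice (see \cite{FSdrc}). For $\mathbf{y}\in Y^k$, let $s(\mathbf{y})$ be the proportion of $X$ that is joined in $J$ to all entries of $\mathbf{y}$. Let $Y'$ be the neighbourhood in $J$ of a uniformly random vertex of $X$, and put
\[
c=|Y'|/|Y|,\qquad\Phi=\E_{\mathbf{y}}\,\one[\mathbf{y}\in(Y')^k]\,(1-s(\mathbf{y}))^t.
\]
By convexity $\E c^k\geq(\rho/2)^k$, while $\E\Phi=\E_{\mathbf{y}}\,s(\mathbf{y})(1-s(\mathbf{y}))^t\leq1/t$. Hence $\E[c^k-\Phi/\delta_1]\geq\frac12(\rho/2)^k\geq c_0^k$. So we can fix $Y'$ with
\begin{equation}\label{eq:drc}
c\geq c_0\qquad\text{and}\qquad\Phi\leq\delta_1c^k.
\end{equation}

\medskip
\emph{Step 4: Choosing a system.}
Apply Theorem \ref{thm:FK} to $J$ to obtain cells and a function $g$. Split the cells of $Y$ so that $Y'$ is a union of cells; there are now at most $2m$ of them. For a non-empty set $X_0\subset X$ let
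\[
\tau(X_0)=\sum_P\left|\frac{|P\cap X_0|}{|X_0|}-\frac{|P|}{|X|}\right|,
\]
where $P$ runs over the cells of $X$. Define $\tau(Y_0)$ for $Y_0\subset Y$ in the same way. For a box $B=X_0\times Y_0$ put
\[
\err(B)=\|\one_J-g\|_B+\tau(X_0)+\tau(Y_0).
\]
By Lemma \ref{lem:boxes} and \eqref{eq:R}, the expected value of $\err(B)$, over a random $j$ and a random $j$-box, is at most $(2\eta)^{1/(2d)}+\theta_2/2=\theta_2$. Fix $j$ for which the expected value over a random $j$-box is at most $\theta_2$. Call a $j$-box $B$ \emph{good} if $\err(B)\leq\theta_1$. By Markov's inequality, a random $j$-box fails to be good with probability at most $\theta_2/\theta_1$.

\begin{claim}\label{cl:good}
Suppose that $B_a=X_0\times Y_a$ is a good $j$-box for each $a\in[k]$. Then the sets $Y'\cap Y_a$ are non-empty. If $y_a\in Y'\cap Y_a$ are uniform and independent, then with probability at least $1-\delta/2$ some vertex of $X_0$ is joined in $J$ to all of $y_1,\dots,y_k$.
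\end{claim}

\begin{proof}
For $f\colon X\times Y\to[0,1]$ let
\[
\Phi_{\mathrm{loc}}(f)=\E\prod_{a=1}^k\one_{Y'}(y_a)\prod_{i=1}^t\Big(1-\prod_{a=1}^kf(x_i,y_a)\Big),
\]
where the $x_i\in X_0$ and the $y_a\in Y_a$ are uniform and independent. Define $\Phi_{\mathrm{glob}}(f)$ in the same way with $x_i\in X$ and $y_a\in Y$. Thus $\Phi_{\mathrm{glob}}(\one_J)=\Phi$.

Replace $\one_J(x_i,y_a)$ by $g(x_i,y_a)$ for one pair $(i,a)$ at a time. The integrand is affine in this value. Once all variables other than $x_i$ and $y_a$ are fixed, its coefficient is a function of $x_i$ times a function of $y_a$, both with values in $[-1,1]$. Therefore
\[
|\Phi_{\mathrm{loc}}(\one_J)-\Phi_{\mathrm{loc}}(g)|\leq t\sum_a\|\one_J-g\|_{B_a},\qquad
|\Phi_{\mathrm{glob}}(\one_J)-\Phi_{\mathrm{glob}}(g)|\leq tk\eta.
\]
For $f=g$ the integrand lies in $[0,1]$ and depends only on the cells that contain the variables. So $|\Phi_{\mathrm{loc}}(g)-\Phi_{\mathrm{glob}}(g)|\leq t\,\tau(X_0)+\sum_a\tau(Y_a)$. Together with \eqref{eq:drc}, these bounds give
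\[
\Phi_{\mathrm{loc}}(\one_J)\leq\Phi+tk\eta+t\sum_a\err(B_a)\leq\delta_1c^k+2tk\theta_1\leq2\delta_1c^k.
\]
Also $|Y'\cap Y_a|/|Y_a|\geq c-\theta_1$ for each $a$, and $(c-\theta_1)^k\geq c^k/2$. If $y_1,\dots,y_k\in Y'$ have no common neighbour in $X_0$, then the integrand of $\Phi_{\mathrm{loc}}(\one_J)$ equals $1$ for all choices of the $x_i$. So, conditional on $y_1,\dots,y_k\in Y'$, this happens with probability at most $4\delta_1=\delta/2$.
\end{proof}

\emph{Step 5: The embedding.}
For each $a\in[k]$ take an independent copy of the random sequence from Lemma \ref{lem:matching}, and use it to give each $w\in W_a$ a pair $(i_w,\lambda_w)$. For $u\in U$ put
\[
X_u=\xi_j^{-1}\big(u,i_{w_1(u)},\dots,i_{w_k(u)}\big),\qquad B_a(u)=X_u\times Y_j(a,\lambda_{w_a(u)}).
\]
Let $u$ be uniformly random and fix $a$. By \ref{Z3} and the independence of the $k$ sequences, $B_a(u)$ equals any given $j$-box with probability at most
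\[
\frac1{|U|}\Big(\frac6L\Big)^{k-1}\frac6{L|\Lambda|}=\frac{6^k}{|\Xi||\Lambda|}.
\]
A random $j$-box equals that box with probability at least $1/(2|\Xi|p^{d-1})\geq1/(2k4^d|\Xi||\Lambda|)$. The ratio of these two bounds is $K_0$. Hence the probability that one of $B_1(u),\dots,B_k(u)$ is not good is at most $kK_0\theta_2/\theta_1=\delta/2$.

Independently for each $a$ and each $w\in W_a$, choose $y_w$ uniformly from $Y'\cap Y_j(a,\lambda_w)$. If this set is empty, choose $y_w\in Y_j(a,\lambda_w)$ arbitrarily. Let $S$ be the set of $u\in U$ for which no vertex of $X_u$ is joined in $J$ to all of $y_{w_1(u)},\dots,y_{w_k(u)}$. By Claim \ref{cl:good} we have $\E|S|\leq\delta|U|$. Fix an outcome with $|S|\leq\delta|U|$, and choose such a vertex $x_u\in X_u$ for each $u\notin S$.

The vertices $x_u$ are distinct because they lie in different fibres of $\xi_j$. By \ref{Z2} the labels $\lambda_w$ within a class are distinct, so the vertices $y_w$ lie on different lines of $\mathcal{L}_j$ and are distinct too. Every edge of $F-S$ is mapped to an edge of $J$. Conversely, suppose that $x_uy_w\in E(G)$ with $w\in W_a$. This pair was not deleted by \eqref{eq:rule}, so $(w_a(u),i_{w_a(u)})$ is adjacent to $\lambda_w$ in $Z$. By \ref{Z2} we get $w=w_a(u)$. As $X$ and $Y$ are independent sets of $G$, the copy of $F-S$ is $G$-induced.
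\end{proof}

\section{Fault-tolerant hosts for sparse graphs}

\begin{proof}[Proof of Theorem \ref{thm:tolerant}]
Let $A$ and $B$ be the parts of $H$, with all isolated vertices placed in $B$. Put
\[
s=8h+2,\qquad D=16(s+1),\qquad T=D+4h+2,\qquad K=\lceil\log^2n\rceil.
\]
Let $Q=\lceil n^{1/h}\rceil$ and $P=[Q]^h$, so that $n\leq|P|\leq2^hn$. We call the elements of $P$ \emph{points}, and identify $V(H)$ with an arbitrary subset of $P$. Unless we say otherwise, distances are measured in $H$, with the remaining points regarded as isolated vertices.

\medskip
\emph{Step 1: The host.}
An \emph{arc} is a triple $(p,i,z)\in P\times[h]\times[Q]$. Its \emph{tail} is $p$, and its \emph{head} is obtained from $p$ by replacing the $i$th coordinate by $z$. A \emph{pattern} consists of an arc and a sequence of points $p_1,\dots,p_\ell$ with $1\leq\ell\leq\Delta$, where each $p_i$ is either the head of the arc or within distance $2D+4h$ of its tail. Each arc carries at most $C_1=C_1(\Delta,h)$ patterns.

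Let $W=P\times[K]$. Let $U$ consist of all pairs $(\pi,\kappa)$, where $\pi$ is a pattern and $\kappa\in[K]^{\Delta+1}$. If $\pi$ has sequence $p_1,\dots,p_\ell$, then the neighbours of $(\pi,\kappa)$ in $F$ are $(p_1,\kappa_1),\dots,(p_\ell,\kappa_\ell)$. We have $|U|\leq C_1hQ|P|K^{\Delta+1}$, so $F$ has at most $n^{1+1/h+o(1)}$ vertices. Put
\[
\delta_0=\frac1{8\Delta(\Delta+1)},\qquad\beta=\frac{\sigma}{2^{h+2}\Delta^{T+1}},\qquad\delta=\frac{\beta\delta_0}{C_1h},
\]
and let $S\subset U$ satisfy $|S|\leq\delta|U|$.

\medskip
\emph{Step 2: Bad points.}
A pattern is \emph{faulty} if more than $\delta_0K^{\Delta+1}$ of its vertices lie in $S$. An arc is \emph{faulty} if it carries a faulty pattern. By the choice of $\delta$, at most $\beta Q|P|$ arcs are faulty.

The \emph{canonical walk} from a point $p$ to a point $o$ uses $h$ arcs, the $i$th of which replaces the $i$th coordinate by $o_i$. If $p$ and $o$ are uniform and independent, then this arc is uniform among the $Q|P|$ arcs with second entry $i$. So the walk uses a faulty arc with probability at most $\beta$. Call $p$ \emph{bad} if its canonical walk to $o$ uses a faulty arc for at least a quarter of all $o\in P$, and \emph{good} otherwise. The number of bad points is at most
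\[
4\beta|P|\leq\sigma n/\Delta^{T+1}\leq|P|/2.
\]
Every good point is the tail of some non-faulty arc.

Let $V_0$ be the set of vertices of $H$ within distance $T$ of a bad point, and let $\Gamma=H[V_0]$. Then $|V_0|\leq\sigma n$. Since $24(s+1)<300h$, Lemma \ref{lem:clusters} applies to $\Gamma$. Fix the colouring that it gives, and call its $s$-clusters simply \emph{clusters}. Each has diameter at most $D$, and hence $O(1)$ vertices.

\medskip
\emph{Step 3: Anchors and routes.}
A cluster is \emph{clean} if it contains no bad point. Give each cluster a good point as its \emph{anchor}, as follows. For a clean cluster we take one of its own vertices. For the other clusters we take distinct good points, which is possible because there are at least as many good points as bad ones. Each point is the anchor of at most two clusters.

For each red cluster $C$ and each blue cluster $C'$ at distance at most $4h$ in $\Gamma$, we define a \emph{route} $r_0,\dots,r_{2h}$ from the anchor of $C$ to the anchor of $C'$.
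\begin{itemize}
\item If both clusters are clean, then $r_0=\dots=r_{2h-1}$ is the anchor of $C$ and $r_{2h}$ is the anchor of $C'$. We call this route \emph{short}.
\item Otherwise, there are at least $|P|/2$ points $o$ such that the canonical walks from both anchors to $o$ avoid faulty arcs. Choose such an $o$ uniformly at random, independently for different routes. Follow the first walk to $o$ and then the second walk backwards. We call this route \emph{long}.
\end{itemize}
Routing through a random midpoint is the method of Valiant and Brebner \cite{VB}.

Each point is an end of $O(1)$ routes. Fix a point $x$ and $0\leq i\leq h$. The canonical walk from $p$ to $o$ is at $x$ after $i$ steps only if $p$ agrees with $x$ in the last $h-i$ coordinates and $o$ agrees with $x$ in the first $i$. The first condition holds for $Q^i$ points $p$, and the second holds with probability at most $2Q^{-i}$. So the expected number of routes through $x$ is $O(1)$. By Chernoff's inequality and a union bound, we can fix the routes so that every point lies on $O(\log n)$ of them.

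\medskip
\emph{Step 4: Moving the vertices.}
We define a map $\varphi\colon V(H)\to P$. For $v\notin V_0$ let $\varphi(v)=v$. For $v\in V_0$, let $i(v)\in\{0,1,\dots,\infty\}$ be the distance in $\Gamma$ from $v$ to the set of red vertices.
\begin{itemize}
\item If $i(v)=0$ or $i(v)>4h$, let $\varphi(v)$ be the anchor of the cluster of $v$.
\item If $1\leq i(v)\leq4h$, then $v$ lies in a blue cluster $C'$, and exactly one red cluster $C$ is within distance $4h$ of $v$ in $\Gamma$. Let $\varphi(v)$ be the point $r_{\lfloor i(v)/2\rfloor}$ on the route from $C$ to $C'$.
\end{itemize}
By Step 3, every point has $O(\log n)$ preimages.

\begin{claim}\label{cl:pattern}
For every $a\in A$ there is a non-faulty arc such that each point of $\varphi(N_H(a))$ is its head or lies within distance $2D+4h$ of its tail.
\end{claim}

\begin{proof}
Suppose first that $a$ or one of its neighbours lies outside $V_0$. Then $a$ and all its neighbours are at distance more than $T-2=D+4h$ from every bad point. For $v\in N_H(a)\cap V_0$, the clusters used to define $\varphi(v)$ lie within distance $D+4h$ of $v$. They are therefore clean, and $\varphi(v)$ is the anchor of one of them. So all of $\varphi(N_H(a))$ lies within distance $D+4h+1$ of the good point $a$, and any non-faulty arc with tail $a$ will do.

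Now suppose that $a$ and all its neighbours lie in $V_0$. The blue vertices of $N_H(a)$ belong to a single cluster $C'$. Since $s=8h+2$, the red vertices within distance $4h$ of $N_H(a)$ in $\Gamma$ belong to a single cluster $C$. If all of $N_H(a)$ is red, or if $i(v)>4h$ for all $v\in N_H(a)$, then $\varphi(N_H(a))$ is a single anchor. Anchors are good, so we are done.

Otherwise there is a route $r_0,\dots,r_{2h}$ from $C$ to $C'$, and each $v\in N_H(a)$ is mapped to the point with index $\min\{\lfloor i(v)/2\rfloor,2h\}$ on it. As $|i(v)-i(a)|\leq1$, at most two indices occur, and they are consecutive. If the route is long, the corresponding points are ends of one non-faulty arc. If it is short, they lie within distance $2D+4h$ of the anchor of $C$, which is good.
\end{proof}

\emph{Step 5: Making the map injective.}
For $a\in A$ with neighbours $b_1,\dots,b_\ell$, Claim \ref{cl:pattern} gives a non-faulty pattern $\pi_a$ with sequence $\varphi(b_1),\dots,\varphi(b_\ell)$. Choose, independently and uniformly, $\kappa(b)\in[K]$ for each $b\in B$ and $\kappa(a)\in[K]^{\Delta+1-\deg(a)}$ for each $a\in A$. Define
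\[
\psi(b)=(\varphi(b),\kappa(b))\in W,\qquad
\psi(a)=\big(\pi_a,(\kappa(b_1),\dots,\kappa(b_\ell),\kappa(a))\big)\in U.
\]
Then $N_F(\psi(a))=\psi(N_H(a))$. We want to avoid three kinds of events:
\begin{enumerate}
\item $\psi(a)\in S$, which has probability at most $\delta_0$;
\item $\kappa(b)=\kappa(b')$, for distinct $b,b'\in B$ with $\varphi(b)=\varphi(b')$, which has probability $1/K$;
\item $\kappa(a)=\kappa(a')$, for distinct $a,a'\in A$ with the same neighbourhood, which has probability at most $1/K$.
\end{enumerate}
The events involving any one variable have total probability at most $\Delta\delta_0+O(\log n)/K\leq2\Delta\delta_0$, and each event involves at most $\Delta+1$ variables. Since $2\Delta(\Delta+1)\delta_0=1/4$, Theorem \ref{thm:LLL} gives an outcome in which none of the events occurs.

In this outcome $\psi$ is injective on $B$. It then separates vertices of $A$ with different neighbourhoods, and by (3) it separates the other vertices of $A$ as well. Its image avoids $S$, and $N_F(\psi(a))=\psi(N_H(a))$ for all $a\in A$. So $\psi$ is an induced embedding of $H$ in $F-S$.
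\end{proof}

\section{Induced Ramsey numbers of sparse and random graphs}

The two remaining theorems now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\Delta\geq2$. Put $h=\lceil2/\eps\rceil\leq3/\eps$. Then $\eps/1000\leq1/(300h)$, so Theorem \ref{thm:tolerant} applies to $H$. It gives $\delta>0$, independent of $n$, and a graph $F$ on at most $n^{1+\eps/2+o(1)}$ vertices. Apply Theorem \ref{thm:almost} to $F$ with parameters $\Delta$, $\eps/4$, $\delta$ and $\rho$. Since $(1+\eps/2)(1+\eps/4)<1+\eps$, the resulting graph $G$ has at most $n^{1+\eps}$ vertices.

Every $J\subset G$ with $e(J)\geq\rho\,e(G)$ contains a $G$-induced copy of $F-S$, for some $S\subset U$ with $|S|\leq\delta|U|$. This copy contains an induced copy of $H$, which is then $G$-induced and lies in $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The lower bound $\rind(H;q)\geq n$ is trivial. Fix $\eps\in(0,1)$ and put $\eta=\eps/1000$. By Theorem \ref{thm:main} with $\rho=1/q$, it suffices to find $\sigma>0$ such that, with high probability, no set of $s\leq\sigma n$ vertices spans more than $(1+\eta)s$ edges. This is a standard calculation.

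We use the bipartite configuration model, which gives a simple graph with probability bounded away from zero \cite{Wor}. Put $C=16e\cdot2^\Delta$ and choose $\sigma$ with $C\sigma^\eta\leq1/2$. Fix a set of $s\leq\sigma n$ vertices, and put $r=\lceil(1+\eta)s\rceil\leq2s$. There are at most $2^{\Delta s}$ ways to choose $r$ of its half-edges on the left side. They are all matched into the set with probability at most
\[
\left(\frac{\Delta s}{\Delta n/2-r}\right)^r\leq\left(\frac{4s}n\right)^{(1+\eta)s}.
\]
So the expected number of offending sets of size $s$ is at most
\[
\left(\frac{en}s\right)^s2^{\Delta s}\left(\frac{4s}n\right)^{(1+\eta)s}\leq\big(C(s/n)^\eta\big)^s.
\]
This is at most $2^{-s}$, and it tends to zero for each fixed $s$. Hence the sum over all $s\leq\sigma n$ tends to zero.
\end{proof}

\section{Concluding remarks}

We have shown that the exponent of the induced Ramsey number of a typical bounded degree bipartite graph is $1$, whatever the degree and the number of colours. We close with the three restrictions that remain.

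\subsection{Dense spots}
Theorem \ref{thm:almost} reduces the problem for any bipartite graph to the construction of a small fault-tolerant host, a question that involves no colourings. Our construction needs sparsity only in order to apply Lemma \ref{lem:clusters} to sets of at most $\sigma n$ vertices. A natural test case, for which we have no such host, is a disjoint union of $\sqrt n$ independent random regular bipartite graphs on $\sqrt n$ vertices each.

\begin{problem}
Is $\rind(H)\leq n^{1+o(1)}$ for every bipartite graph $H$ on $n$ vertices of bounded maximum degree?
\end{problem}

\subsection{Odd cycles}
In the proof of Theorem \ref{thm:almost}, each edge has one end that stores information about the target and one end that is free to move. This is where bipartiteness enters, and we do not see how one vertex could do both in a host of nearly linear order.

\begin{problem}
Fix $\Delta\geq3$. Does the random $\Delta$-regular graph on $n$ vertices have induced Ramsey number $n^{1+o(1)}$ with high probability?
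\end{problem}

\subsection{Linear bounds}
The factor $n^{o(1)}$ cannot be removed by improving Theorem \ref{thm:AMS}. By the theorem of Ruzsa and Szemer\'edi \cite{RS}, a graph of positive density cannot be decomposed into induced matchings of linear size. So the problem of a linear bound \cite{GH} remains open. Theorem \ref{thm:random} does show that, for random regular bipartite graphs, any superlinear lower bound must be subpolynomial in the ratio $\rind(H)/n$.

\end{document}
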